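# A short proof of the dual edge sensitivity oracle for Steiner mincut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a multigraph with $n$ vertices, of which $k$ are not terminals. Bhanja showed that $O(k^2+n)$ space suffices to report the Steiner mincut capacity in constant time after two edge failures or two edge insertions. He also showed that $O(n(k+1))$ space suffices to report the cut itself in $O(n)$ time. His proof is a long case analysis built on the connectivity carcass. We prove the same theorem in a few pages from elementary cut inequalities, using neither the carcass nor a cactus. We also give short proofs of his data structure for minimum+1 Steiner cuts and of his lower bound.

## 1. Introduction

Let $G=(V,E)$ be a connected undirected multigraph with $n$ vertices. Let $S\subseteq V$ be a set of at least two *terminals*, and put $k=n-|S|$. The *capacity* $c(X)$ of $X\subseteq V$ is the number of edges with exactly one end in $X$. The set $X$ *splits* a set $A$ if $A$ meets both $X$ and $V\setminus X$.

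A *Steiner cut* is a set that splits $S$. Let $\lambda$ be the least capacity of a Steiner cut. Steiner cuts of capacity $\lambda$ and $\lambda+1$ are called *mincuts* and *$(\lambda+1)$-cuts*.

We prove the three results of Bhanja [4] with their original bounds. The first is the main one.

**Theorem 1 (sensitivity oracle).** After the failure of any two edges, or the insertion of any two edges:

1. a data structure of size $O(k^2+n)$ reports the new Steiner mincut capacity in $O(1)$ time;
2. a data structure of size $O(n(k+1))$ reports a new Steiner mincut in $O(n)$ time.

**Theorem 2 (minimum+1 cuts).** There is a data structure of size $O(n(k+1))$ that, given $u,v\in V$, decides in $O(1)$ time whether the least capacity of a Steiner cut separating $u$ and $v$ is $\lambda+1$. If it is, the structure reports such a cut in $O(n)$ time.

**Theorem 3 (lower bound).** For every number of terminals, a data structure that reports the Steiner mincut capacity after two failures, or after two insertions, needs $\Omega(k^2)$ bits in the worst case. This holds for both undirected and directed multigraphs.

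As in [4], size is measured in machine words, edges are specified by their endpoints, and preprocessing time is not counted.

### Previous work

The case $S=V$ goes back to Dinitz and Nutov [9]. The case $|S|=2$ is due to Baswana, Bhanja and Pandey [1]. To my knowledge, [4] contains the only proof for general $S$.

That proof uses the connectivity carcass of Dinitz and Vainshtein [10], whose simplest complete exposition is by Baswana and Pandey [3]. It also uses their single-edge oracle [2]. It then treats four kinds of connectivity class, distinguishes global edge connectivity at most 3 from at least 4, and handles insertions by classifying the shapes of the carcass's cactus.

Recent work addresses different questions. Bhanja, Parter and Petruschka [5] use the carcass to handle one failure for all pairs. Choudhary, Kumar and Saggi [7] give randomized oracles for $(s,t)$-cuts and global cuts under many updates, using at least quadratic space when updates are unrestricted.

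### What is new

The contribution is the proof. It rests on one kind of query. Say that a set $X$ *fits* $(P,Q)$ if $P\subseteq X$ and $X\cap Q=\emptyset$.

* **Mincuts (Section 3).** We decide whether some mincut fits $(P,Q)$ using range minima, a table on the non-terminals, and a one-line membership rule. This replaces the carcass and the oracle of [2], and settles all but one case of each kind of update.
* **$(\lambda+1)$-cuts (Section 5).** The cuts not already covered by Section 3 are handled by one table, and a query compares table entries for equality. No distinction by global edge connectivity is needed.
* **Insertions (Section 6).** The remaining case takes three tests, with no classification of cactus shapes.

Several ideas are borrowed, although every statement about them is proved here. Contracting around a connectivity class, separating the cuts that split its terminals from those that do not, and Lemma 9(c) all appear in [4]. The count in Step 5 of Section 5 shortens one in [4]. Our root sets are a variant of the covering technique of [1], and storing extremal cuts also follows [1, 4]. Fact (C) is the 3-star lemma of [10]. Lemma 7 is a known consequence of cactus representations [8, 10].

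Besides Menger's theorem, we use two standard results.

* **Range minima [6].** An array can be stored in linear space so that the minimum or maximum of any subarray is found in $O(1)$ time.
* **Gomory–Hu trees [11]** (for Theorem 2 only). There is a tree on $V$ such that, for all distinct $s,t$, deleting some edge of its $s$–$t$ path partitions $V$ into the two sides of a minimum $s$–$t$ cut of $G$.

## 2. Cut inequalities

Counting edges gives the familiar inequalities

$$c(X)+c(Y)\ge c(X\cap Y)+c(X\cup Y),\tag{1}$$

$$c(X)+c(Y)\ge c(X\setminus Y)+c(Y\setminus X).\tag{2}$$

The case $d=3$ of the next lemma is classical [12, Problem 6.48].

**Lemma 4.** Given sets $X_1,\dots,X_d$, let $X_i^\circ$ be the set of vertices that lie only in $X_i$. Let $D_j$ be the set of vertices that lie in at least $j$ of the sets. Then

$$\sum_{i=1}^d c(X_i)\ \ge\ \sum_{i=1}^d c(X_i^\circ)+\sum_{j=3}^d c(D_j).$$

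*Proof.* Consider an edge whose ends lie in $a$ and $b$ of the sets, where $a\le b$. If $b\le1$, it contributes equally to both sides. If $b\ge2$, it contributes at least $b-a$ to the left. Its contribution to the right is $b-2$, $b-1$ or $b-a$, according as $a=0$, $a=1$ or $a\ge2$. ∎

**Lemma 5.** Let $X,Y$ be Steiner cuts. For some $Y'\in\{Y,V\setminus Y\}$, both $X\cap Y'$ and $X\cup Y'$ are Steiner cuts.

*Proof.* If $X\cap Y$ and $V\setminus(X\cup Y)$ both contain terminals, take $Y'=Y$. Otherwise $X\setminus Y$ and $Y\setminus X$ both contain terminals, and we take $Y'=V\setminus Y$. ∎

## 3. An oracle for mincuts

**Proposition 6.** Let $H$ be a connected multigraph with $h$ vertices and terminal set $T$, where $|T|\ge2$. Let $N$ be a set of non-terminals. There is a data structure of size $O(h+|N|^2)$ that, given $P,Q\subseteq T\cup N$ with $|P|+|Q|\le4$, decides in $O(1)$ time whether some mincut of $(H,T)$ fits $(P,Q)$. With $O(h|N|)$ further space, it reports such a mincut in $O(h)$ time.

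In this section, terminals and mincuts refer to $(H,T)$. Fix $r\in T$, and call a mincut *tight* if it avoids $r$. Since we may exchange $P$ and $Q$, it suffices to answer queries for tight sets. We use three facts.

* **(A)** If tight sets $X,Y$ share a terminal, then $X\cap Y$ and $X\cup Y$ are tight.
* **(B)** If each of two tight sets $X,Y$ has a terminal outside the other, then $X\setminus Y$ and $Y\setminus X$ are tight.
* **(C)** If each of three mincuts has a terminal outside the other two, then the three have no common vertex.

Facts (A) and (B) follow from (1) and (2), because the resulting sets are Steiner cuts. In (C), the three sets $X_i^\circ$ are Steiner cuts, so Lemma 4 gives $c(D_3)=0$. As $H$ is connected, $D_3$ is empty.

The *trace* of a tight set $X$ is $X\cap T$.

**Lemma 7.** The set $T\setminus\{r\}$ has a linear order in which every trace is an interval.

*Proof.* We use induction on $|T|$. If all traces are singletons, any order works. Otherwise let $A$ be inclusion-minimal among the traces with at least two elements.

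Identify the terminals of $A$. The tight sets of the new graph are the old tight sets that do not split $A$. Order its terminals by induction, and expand $A$ in place. Every trace that does not split $A$ is now an interval. Every trace properly inside $A$ is a singleton.

Let $B$ be any remaining trace. By (A) and (B), the sets $A\cap B$, $A\setminus B$, $B\setminus A$ and $A\cup B$ are traces. By minimality the first two are singletons, so $A=\{u,v\}$ and $B$ contains exactly one of $u,v$. The last two do not split $A$. Hence $B\setminus A$ is an interval immediately to the left or right of $A$.

Let $B,B'$ be two remaining traces. Two configurations are impossible.

* They contain the same element of $A$ and extend to opposite sides. Then $A,B,B'$ contradict (C).
* They contain different elements of $A$ and extend to the same side. Then the neighbour $w$ of $A$ on that side lies in both. Each of $u,v,w$ is missed by exactly one of $A,B,B'$, a different one in each case. So the complements of the three tight sets contradict (C), since all contain $r$.

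Thus two remaining traces extend to the same side exactly when they contain the same element of $A$. One of the two orders of $u,v$ therefore makes them all intervals. ∎

Number $T\setminus\{r\}$ as $1,2,\dots$ in this order. If a nonempty interval $I$ lies in some tight set, then by (A) there is a smallest tight set containing it. Call that set $M(I)$.

**Lemma 8.** With $O(h)$ space we can decide in $O(1)$ time whether $M(I)$ exists, and whether it contains a given vertex $q$ of $H$.

*Proof.* For $i<j$, the set $M([i,j])$ exists exactly when all the sets $M([l,l+1])$ with $i\le l<j$ exist. In that case it is their union. Indeed, the union is tight by (A), and it lies in every tight set containing $[i,j]$.

Store the endpoints of the traces of all $M(\{l\})$ and $M([l,l+1])$, using $\pm\infty$ when the set does not exist. A range minimum and a range maximum then tell us whether $M(I)$ exists and give its trace.

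It remains to test membership of $q$. If $q$ lies in no tight set, record this. Otherwise choose a minimal tight set $L$ containing $q$, and a terminal $t_q\in L$. Let $K_q$ be the union of all tight sets that contain $t_q$ and avoid $q$. By (A), $K_q$ is tight or empty. Store $t_q$ and the interval $K_q\cap T$. The test is

$$q\in M(I)\iff t_q\in M(I)\ \text{ and }\ I\not\subseteq K_q.\tag{3}$$

To prove (3), write $M=M(I)$ and first suppose $q\in M$. If $M$ and $L$ shared no terminal, then by (B) the set $M\setminus L$ would be a smaller tight set containing $I$. So they share a terminal, and $M\cap L$ is tight. Minimality of $L$ gives $t_q\in L\subseteq M$. Also $I\not\subseteq K_q$, since otherwise $q\in M\subseteq K_q$.

Conversely, if $q\notin M$ and $t_q\in M$, then $I\subseteq M\subseteq K_q$. ∎

*Proof of Proposition 6.* First let $P=\emptyset$. By (A) and (B), the minimal tight sets are pairwise disjoint. Store five of them as bit vectors, or all of them if there are fewer. If any tight set avoids $Q$, then a stored one does, because $|Q|\le4$.

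Now let $P\ne\emptyset$. A *seed* of a vertex $p$ is an inclusion-minimal set among the tight sets containing $p$. By (A), distinct seeds of $p$ share no terminal. By (C), $p$ therefore has at most two seeds.

The only possible seed of a terminal $p$ is $M(\{p\})$. For every seed of every $p\in N$, store the endpoints of its trace and its intersection with $N$ as a bit vector. This takes $O(|N|^2)$ space. We can now test in $O(1)$ time whether a vertex of $T\cup N$ lies in any of these seeds.

Try each of the at most 16 ways to choose a seed $L_p$ for every $p\in P$. Let $I$ be the smallest interval containing their traces. If $M(I)$ exists, test whether

$$X^*=M(I)\cup\bigcup_{p\in P}L_p$$

avoids $Q$.

The set $X^*$ contains $P$ and is tight by (A), so a successful test is correct. Conversely, suppose a tight set $X$ fits $(P,Q)$. Then $X$ contains a seed of each $p\in P$. Its trace is an interval, so it contains the corresponding $I$. Hence $X^*\subseteq X$, and that test succeeds.

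To report $X^*$, store the seeds of the vertices of $N$ in full, and list $M(I)$ by applying Lemma 8 to every vertex. ∎

## 4. A tree of mincuts

We return to $(G,S)$. Fix $r\in S$. Let $\mathcal L$ be a maximal family of mincuts avoiding $r$ that is *laminar*, meaning that any two members are nested or disjoint. Then $|\mathcal L|<2n$.

Inclusion makes $\mathcal L\cup\{V\}$ into a tree $\mathcal T$. Put each vertex of $G$ in the *bag* of the smallest node containing it. Some bags may be empty. Each edge of $\mathcal T$ divides $V$ into two complementary mincuts, so vertices in different bags are separated by a mincut.

Consider a node with nonempty bag $W$. The far sides of its incident tree edges partition $V\setminus W$ into mincuts, which we call *branches*. Form $G_W$ by contracting each branch to a single *outer terminal*. The terminals of $G_W$ are the outer terminals and the vertices of $S\cap W$.

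We identify the Steiner cuts of $G_W$ with the Steiner cuts of $G$ that split no branch. One traversal of $\mathcal T$ expands such a cut in $O(n)$ time. Writing $h_W=|V(G_W)|$ and $k_W=|W\setminus S|$, we have

$$\sum_W h_W\le n+2|\mathcal L|\le5n,\qquad \sum_W k_W=k.\tag{4}$$

**Lemma 9.**

(a) For every Steiner cut $X$ of $G$, there is a Steiner cut $X'$ of $G_W$ with $X'\cap W=X\cap W$ and $c(X')\le c(X)$.

(b) Every mincut of $G_W$ is a single outer terminal or the complement of one. Consequently, no mincut of $G$ splits a bag.

(c) A $(\lambda+1)$-cut of $G$ splits at most one bag.

*Proof.* (a) Let $Y$ be a branch. Since $c(Y)=\lambda$, Lemma 5 and (1) show that $X\cup Y$ or $X\setminus Y$ is a Steiner cut of capacity at most $c(X)$. Replace $X$ by that set. Nothing changes outside $Y$, so we can do this for each branch in turn.

(b) Let $X$ be a mincut that splits no branch, complemented if necessary so that $r\notin X$. For each $Z\in\mathcal L$, either $Z$ or its complement lies inside a branch, and hence on one side of $X$. Since both $X$ and $Z$ avoid $r$, they are nested or disjoint. Maximality gives $X\in\mathcal L$. Thus $X$ or its complement lies inside a branch, and must equal that branch. The second assertion now follows from (a).

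(c) Suppose a $(\lambda+1)$-cut $X$ splits two bags. Let $Y$ be a mincut containing one of them and avoiding the other. By Lemma 5 we may assume that $X\cap Y$ and $X\cup Y$ are Steiner cuts. Each splits one of the two bags, so each has capacity at least $\lambda+1$. This contradicts (1). ∎

## 5. An oracle for the $(\lambda+1)$-cuts that split a bag

In this section we assume the following, which will be justified in Section 6:

$$\text{every nonempty set of non-terminals has capacity at least }2.\tag{$*$}$$

**Proposition 10.** For each nonempty bag $W$, there is a data structure of size $O(h_W+k_W^2)$ that, given $x,x',y,y'\in W$, decides in $O(1)$ time whether some $(\lambda+1)$-cut of $G_W$ fits $(\{x,x'\},\{y,y'\})$. With $O(h_W(k_W+1))$ space, it reports such a cut in $O(h_W)$ time.

*Proof.* We work in $G_W$ and put $T=S\cap W$.

**Step 1: cuts that split $T$.** By Lemma 9(b), every set that splits $T$ has capacity at least $\lambda+1$. So the $(\lambda+1)$-cuts that split $T$, if there are any, are exactly the mincuts of $(G_W,T)$. Proposition 6, with $N=W\setminus S$, handles them.

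**Step 2: rooting the other cuts.** We define at most three *root sets*.

* If $T\ne\emptyset$, the only root set is $T$.
* If $T=\emptyset$, there are two distinct outer terminals $t_1,t_2$, because no branch contains all of $S$. Fix $w\in W$. The root sets are the three two-element subsets of $\{w,t_1,t_2\}$.

In both cases, every cut that does not split $T$ has a side avoiding some root set.

Fix a root set $R$. Call a set *admissible* if it avoids $R$, meets $W$, and contains an outer terminal. An admissible set is a Steiner cut, because $R$ contains a terminal. By Lemma 9(b) it is not a mincut, because it meets $W$ and $R$ is not a single outer terminal. So its capacity is at least $\lambda+1$. Call it *good* if its capacity is exactly $\lambda+1$.

We can try every root set, and can exchange the two pairs in the query. It therefore suffices to decide whether a good set fits. Inequality (1) gives:

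* **(A′)** If two good sets share both a terminal and a vertex of $W$, then their union and intersection are good.

**Step 3: at most four seeds.** In this proof, a *seed* of $x\in W$ is an inclusion-minimal set among the good sets containing $x$. Vertices of $T$ have none.

Let $L_1,\dots,L_d$ be the seeds of $x$, and suppose $d\ge3$. By (A′), no two share a terminal. In Lemma 4, therefore, each $L_i^\circ$ is a Steiner cut. Each $D_j$ with $3\le j\le d$ contains $x$ and no terminal. By $(*)$,

$$d(\lambda+1)\ge d\lambda+2(d-2),$$

so $d\le4$.

**Step 4: the table.** For a seed $L$ and a vertex $y\in W\setminus L$, let $U(L,y)$ be the union of all good sets that contain $L$ and avoid $y$. By (A′), it is the largest such good set.

Give these sets integer names, with equal names exactly for equal sets. Store the names in a table with rows $L$ and columns $y$, leaving an entry blank when $y\in L$. All $y\in T$ share one column, because good sets avoid $T$. The table has at most $4k_W(k_W+1)$ entries.

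We claim that a good set fits the query if and only if there are seeds $L$ of $x$ and $L'$ of $x'$, both avoiding $y$ and $y'$, such that

$$U(L,y)=U(L',y)\quad\text{and}\quad U(L,y')=U(L',y').\tag{5}$$

Suppose a good set $X$ fits, and choose the two seeds inside $X$. Then $L'\subseteq X\subseteq U(L,y)$, so $U(L,y)\subseteq U(L',y)$. Symmetry gives (5).

Conversely, suppose (5) holds. Then $U(L,y)\cap U(L,y')$ contains $L\cup L'$, avoids $y$ and $y'$, and is good by (A′). This proves the claim. There are at most 16 pairs of seeds to check, so the query takes $O(1)$ time.

**Step 5: reporting.** Store each distinct set of the table as a list. The intersection in Step 4 can then be computed in $O(h_W)$ time. It remains to show that the distinct sets in one column $y$ have total size $O(h_W)$.

Each of them is a maximal good set avoiding $y$. If one contains $v\in W$, then it contains a seed $L$ of $v$ and equals $U(L,y)$. So each $v\in W\setminus S$ lies in at most four of them. In particular, there are at most $4k_W$ sets.

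Suppose two distinct sets $U,U'$ in the column share a terminal $t$. By maximality, the admissible set $U\cup U'$ is not good, so $c(U\cup U')\ge\lambda+2$. By (1), $U\cap U'$ is a mincut. It avoids $R$, so Lemma 9(b) gives $U\cap U'=\{t\}$.

If $U$ contains $t$ and another terminal, then $U\setminus\{t\}$ is admissible. Hence $c(U\setminus\{t\})\ge c(U)$, which means that at least half the edges at $t$ go into $U\setminus\{t\}$. For fixed $t$ the sets $U\setminus\{t\}$ are disjoint, so this happens for at most two sets $U$.

The column thus contains at most $4k_W$ occurrences of non-terminals. It contains at most $4k_W$ occurrences of terminals in sets with one terminal, and at most $2h_W$ other occurrences of terminals. The total is $O(h_W)$. ∎

## 6. Proof of Theorem 1

We build separate structures for failures and insertions. Both begin in the same way.

Let the updated edges be $xy$ and $x'y'$. Let $\sigma(X)\in\{0,1,2\}$ count how many of these two pairs $X$ separates. The new capacity of $X$ is $c(X)-\sigma(X)$ for failures and $c(X)+\sigma(X)$ for insertions.

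Apply Proposition 6 to $(G,S)$ with $N=V\setminus S$. By querying all of the at most 16 partitions $(P,Q)$ of the endpoints, we find an old mincut $Y$ of least new capacity.

Any Steiner cut $Z$ that beats $Y$ has old capacity at least $\lambda+1$. Since $\sigma$ takes values in $\{0,1,2\}$, this forces

$$c(Z)=\lambda+1,\qquad
(\sigma(Y),\sigma(Z))=\begin{cases}(0,2)&\text{for failures},\\(2,0)&\text{for insertions}.\end{cases}\tag{6}$$

It remains to find such a $Z$ when one exists. If none exists, we return $Y$.

### Failures

We first justify $(*)$. Before building anything, add a parallel copy of every bridge that has a side without terminals. The resulting graph $G^+$ satisfies $(*)$.

No simple path between terminals uses such a bridge or its copy. By Menger's theorem, $G^+-F$ and $G-F$ have the same Steiner mincut capacity for every $F\subseteq E$. A Steiner mincut of $G^+-F$ is therefore also one of its subgraph $G-F$. So we may build the entire failure structure for $G^+$ in place of $G$.

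By (6), we may assume that no mincut separates either pair. Then each failed edge has both ends in one bag. If these two bags differ, no $Z$ exists, by Lemma 9(c).

If both edges lie in the same bag $W$, then by Lemma 9(a) and (b) we may look for $Z$ in $G_W$. Two queries to Proposition 10 suffice: $(\{x,x'\},\{y,y'\})$ and $(\{x,y'\},\{y,x'\})$.

### Insertions

By (6), we may assume that every mincut separates both pairs. Then every edge of $\mathcal T$ separates both pairs. So $\mathcal T$ is a path and, after renaming endpoints, its end bags $A,B$ satisfy $x,x'\in A$ and $y,y'\in B$.

Whenever $\mathcal T$ is a path, we prepare the following. The end bags are mincuts, so we can fix terminals $a\in A$ and $b\in B$. Build the structure of Proposition 6 for the graph $G+ab$, with terminals $S$ and $N=V\setminus S$. Also define

$$\mathcal D_A=\{D:\ \emptyset\ne D\subseteq A\setminus\{a\},\ \ c(A\setminus D)=\lambda+1\}.$$

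If $D,D'\in\mathcal D_A$ intersect, then $A\setminus(D\cap D')$ and $A\setminus(D\cup D')$ are Steiner cuts that split $A$. Lemma 9(b) and (1) then give $D\cup D'\in\mathcal D_A$. So the maximal members of $\mathcal D_A$ are disjoint, and one label per vertex stores them all. Define and store $\mathcal D_B$ symmetrically.

At query time we make three tests.

1. Does some mincut of $G+ab$ avoid all four endpoints?
2. Do $x,x'$ lie in the same maximal member $D$ of $\mathcal D_A$?
3. Do $y,y'$ lie in the same maximal member $D$ of $\mathcal D_B$?

A successful test supplies a Steiner cut with $c\le\lambda+1$ and $\sigma=0$: respectively that mincut, $A\setminus D$, or $B\setminus D$. This cut beats $Y$, so it is a valid $Z$.

Conversely, suppose $Z$ exists. By Lemma 9(c) and symmetry, assume that it does not split $B$. Complement it if necessary so that $Z\cap B=\emptyset$. Since $\sigma(Z)=0$, it then avoids all four endpoints.

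* Suppose $a\notin Z$. Every mincut of $G$ separates $A$ from $B$, so the Steiner mincut capacity of $G+ab$ is $\lambda+1$. The cut $Z$ attains it, and test 1 succeeds.
* Suppose $a\in Z$. Then $Z\cap A$ and $Z\cup A$ both separate $a$ from $b$, so (1) gives $c(Z\cap A)\le\lambda+1$. Equality holds because $Z\cap A$ splits $A$. Thus $A\setminus Z$ belongs to $\mathcal D_A$ and contains $x,x'$, and test 2 succeeds.

### Space and time

We use a constant number of copies of Proposition 6 on $n$ vertices, one copy of Proposition 10 per bag, and $O(n)$ further space. By (4), the structure for capacities has size

$$O\Big(n+k^2+\sum_W(h_W+k_W^2)\Big)=O(n+k^2).$$

The structure for cuts has size

$$O\Big(n+nk+\sum_W h_W(k_W+1)\Big)=O(n(k+1)).$$

A query makes $O(1)$ constant-time tests. If the cut is wanted, it is then listed in $O(n)$ time. ∎

## 7. The two companion theorems

These proofs are independent of Sections 2–6.

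### Proof of Theorem 2

For $\mu\in\{\lambda,\lambda+1\}$, call two vertices *$\mu$-equivalent* if no Steiner cut of capacity at most $\mu$ separates them. Store both class labels of every vertex. The answer to a query is yes exactly when $u,v$ are $\lambda$-equivalent but not $(\lambda+1)$-equivalent.

For reporting, store a Gomory–Hu tree. Mark the edges that define Steiner cuts of capacity at most $\lambda+1$. Deleting the marked edges partitions $V$ into parts. By the Gomory–Hu property, terminals in the same part are $(\lambda+1)$-equivalent.

While some part is split by a Steiner cut of capacity at most $\lambda+1$, store that cut as a bit vector and divide that part accordingly. The terminals of the part stay together, so each step increases the number of parts without terminals by one. Hence at most $k$ cuts are stored, and the total size is $O(n(k+1))$.

If the answer for $u,v$ is yes, they end in different parts. So a marked tree edge or a stored cut separates them, and the corresponding cut has capacity exactly $\lambda+1$. Scanning their tree path and checking two bits of each stored cut finds it in $O(n)$ time. ∎

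### Proof of Theorem 3

The construction is essentially that of [4]; see also [5]. We verify it directly.

Let $k\ge2$. Divide the non-terminals into sets $V_1,V_2$ of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Fix terminals $s,t$, and put $\ell=k^2+k$. Given any relation $J\subseteq V_1\times V_2$, take the following $\ell$ edge-disjoint paths:

* a path $s,u,v,t$ for every $(u,v)\in J$;
* a path $s,w,t$ for every non-terminal $w$;
* enough single edges $st$ to bring the total to $\ell$.

Join every other terminal to $s$ by $\ell+3$ parallel edges. In the directed case, capacity counts leaving arcs. There we orient the paths from $s$ to $t$, take the joining edges in both directions, and add $\ell+3$ arcs from $t$ to $s$.

Before and after the updates below, the set $S\setminus\{t\}$ has capacity at most $\ell+2$. So we need only consider cuts $X$ with $X\cap S=S\setminus\{t\}$. Each of the $\ell$ paths contributes exactly one to $c(X)$, except that a path $s,u,v,t$ with $v\in X$ and $u\notin X$ contributes more.

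It follows that, for $u\in V_1$ and $v\in V_2$, some such cut of capacity $\ell$ contains $v$ and avoids $u$ if and only if $(u,v)\notin J$. For the "if" direction, take the non-terminals of $X$ to be $(V_1\setminus\{u\})\cup\{v\}$. Hence the following are equivalent:

* $(u,v)\notin J$;
* the failure of $su$ and $vt$ lowers the Steiner mincut capacity to $\ell-2$;
* the insertion of $sv$ and $ut$ leaves it at $\ell$.

Either kind of oracle therefore determines $J$. There are $2^{\lfloor k^2/4\rfloor}$ choices of $J$, so some instance needs $\Omega(k^2)$ bits. ∎

## References

1. S. Baswana, K. Bhanja, A. Pandey. Minimum+1 $(s,t)$-cuts and dual-edge sensitivity oracle. *ACM Transactions on Algorithms*, 2023. Preliminary version in ICALP 2022.
2. S. Baswana, A. Pandey. Sensitivity oracles for all-pairs mincuts. SODA 2022. arXiv:2011.03291.
3. S. Baswana, A. Pandey. The connectivity carcass of a vertex subset in a graph: both odd and even case. SOSA 2025. arXiv:2503.06266.
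4. K. Bhanja. Minimum+1 Steiner cuts and dual edge sensitivity oracle: bridging the gap between global cut and $(s,t)$-cut. arXiv:2406.15129, 2024. Conference version in ICALP 2025, LIPIcs 334, article 27.
5. K. Bhanja, M. Parter, A. Petruschka. Beyond Gomory–Hu: all-pairs $\times$ all-pairs mincuts in $O(n)$ space. arXiv:2611.06478, 2026.
6. M. A. Bender, M. Farach-Colton. The LCA problem revisited. LATIN 2000.
7. K. Choudhary, A. Kumar, L. Saggi. Sensitivity oracles for matroid packing, matroid covering, and matching problems with applications. arXiv:2609.01283, 2026.
8. E. A. Dinitz, A. V. Karzanov, M. V. Lomonosov. On the structure of the system of minimum edge cuts in a graph. In *Studies in Discrete Optimization*, Nauka, 1976.
9. Y. Dinitz, Z. Nutov. A 2-level cactus model for the system of minimum and minimum+1 edge-cuts in a graph and its incremental maintenance. STOC 1995.
10. Y. Dinitz, A. Vainshtein. The connectivity carcass of a vertex subset in a graph and its incremental maintenance. STOC 1994, 716–725. See also *SIAM Journal on Computing* 30(3):753–808, 2000.
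11. R. E. Gomory, T. C. Hu. Multi-terminal network flows. *Journal of the SIAM* 9(4):551–570, 1961.
12. L. Lovász. *Combinatorial Problems and Exercises*. North-Holland, 1979.
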